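\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\PConf}{\mathrm{PConf}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Large values of quadratic $L$-functions, uniformly in $q$]{Large values of quadratic Dirichlet $L$-functions of prime conductor in $\F_q[t]$, uniformly in $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc P_n$ be the set of monic irreducible polynomials of degree $n$ over $\F_q$, with $q$ odd, and put $\nu=\log_q n$ and $\delta=\log_q\nu$. We prove that, as $\nu\to\infty$,
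\[
\max_{P\in\mc P_n}L(1/2,\chi_P)\ge\exp\left(\Big(\sqrt{\max\{1,\,2-4\delta\}}+o(1)\Big)\sqrt{\frac{n\ln\nu}{\nu}}\right),
\]
uniformly in $q$ and for both parities of $n$. For fixed $q$ and odd $n$, Darbar and Maiti obtained the constant $1/2$, and Dong and Liu the constant $1$. Our constant is $\sqrt2$ once $q$ grows faster than every power of $\ln n$. This matches the de la Bret\`eche--Tenenbaum bound for the zeta function. We also give a quantitative lower bound for the number of $P$ with large central value.
\end{abstract}

\maketitle

\section{Introduction}
How large can the central value of an $L$-function be within a family? For a family of about $X$ members whose conductors have size about $X$, Farmer, Gonek and Hughes \cite{FGH} predict that the logarithm of the maximum has order $\sqrt{\ln X\ln_2X}$, with a constant depending on the symmetry type. Here $\ln_j$ is the $j$-fold iterated natural logarithm. The lower bounds recalled below have the shape
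\begin{equation}\label{shape}
\exp\left((c+o(1))\sqrt{\frac{\ln X\ln_3X}{\ln_2X}}\right).
\end{equation}

\subsection{Unitary family}
Soundararajan \cite{Sound} introduced the resonance method. Bondarenko and Seip \cite{BS} combined it with the long resonators of Aistleitner \cite{Ais} and proved the first bound of the form \eqref{shape} for $\max_{0\le t\le X}|\zeta(1/2+it)|$. De la Bret\`eche and Tenenbaum \cite{BT} determined the optimal constant for the underlying GCD sums and deduced that $c=\sqrt2$ is admissible. For Dirichlet characters to a prime modulus they obtained $c=1$. The latter family was studied over $\F_q[t]$ in \cite{DLV}.

\subsection{Symplectic family}
For $L(1/2,\chi_d)$, with $d$ a fundamental discriminant, the Generalized Riemann Hypothesis gives $c=1/2$ by Darbar and Maiti \cite{DM2}, and $c=1$ by Dong, Wang, Zhang and Zhao \cite{DWZZ}. A resonator with $X^\theta$ terms yields $c=2\sqrt\theta$. Its mean square can be evaluated for $\theta<1/2$, but the non-square terms in the first moment restrict these arguments to $\theta<1/4$.

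\vspace{2mm}
\noindent\textbf{Large values of $L$-functions over irreducible polynomials:}
Let $q$ be an odd prime power, let $\mc P_n$ be the set of monic irreducible polynomials of degree $n$ in $\F_q[t]$, and let $\chi_P=\left(\frac{\cdot}{P}\right)$. We write
\[
\nu=\log_qn,\qquad \delta=\log_q\nu,\qquad V=\sqrt{\frac{n\ln\nu}{\nu}}.
\]
For fixed $q$ and $X=q^n$, the quantity \eqref{shape} equals $\exp((c+o(1))V)$.

For fixed $q$ and $n=2g+1$, Darbar and Maiti \cite[Theorem 1]{DM} proved that
\begin{equation}\label{DMbound}
\max_{P\in\mc P_{2g+1}}|L(1/2,\chi_P)|\gg\exp\left(\Big(\sqrt{(1/2-\epsilon)\ln q}+o(1)\Big)\sqrt{\frac{g\ln_2g}{\ln g}}\right),
\end{equation}
which corresponds to $c=1/2$. In the same setting Dong and Liu \cite[Theorem 1.3]{DL} reached $c=1$, and showed that each smaller constant is attained by $q^{n-o(n)}$ polynomials. The preprint \cite{Hos} is discussed in Remark \ref{remH}. Both \cite{DM} and \cite{Hos} leave the case of even degree open.

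Our main theorem holds in both parities and lets $q$ vary with $n$. A mild growth of $q$ is enough to pass the threshold $\theta=1/4$.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is $\nu_0$ such that, for every odd prime power $q$ and every integer $n\ge q^{\nu_0}$,
\[
\max_{P\in\mc P_n}L(1/2,\chi_P)\ge\exp\left(\Big(\sqrt{\max\{1,\,2-4\delta\}}-\epsilon\Big)V\right).
\]
\end{theorem}

If $(\ln n)^A\le q\le n^{o(1)}$, then $\delta\le1/A$. So for $A>4$ the constant is at least $\sqrt{2-4/A}>1$. In particular, if $\ln q/\ln_2g\to\infty$ and $\ln q=(\ln g)^{o(1)}$, then
\[
\max_{P\in\mc P_{2g+1}}L(1/2,\chi_P)\ge\exp\left((2+o(1))\sqrt{\ln q}\,\sqrt{\frac{g\ln_2g}{\ln g}}\right),
\]
and likewise for $\mc P_{2g+2}$. This exponent is $2\sqrt2$ times the one in \eqref{DMbound}.

Theorem \ref{main} follows from the case $\gamma=1$ of a counting result.

\begin{theorem}\label{count}
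Let $0<\gamma\le1$ and $\epsilon>0$. There is $\nu_0$ such that, for every odd prime power $q$ and every $n\ge q^{\nu_0}$, at least $|\mc P_n|\exp(-n\nu^{\gamma-1})$ polynomials $P\in\mc P_n$ satisfy
\[
L(1/2,\chi_P)\ge\exp\left(\Big(\sqrt{\gamma\max\{1,\,2-4\gamma\delta\}}-\epsilon\Big)V\right).
\]
\end{theorem}

\begin{remark}
For fixed $q$, Theorem \ref{main} settles the case of even degree. Theorem \ref{count} shows that each $c\in(0,1)$ is attained by a proportion at least $\exp(-n(\ln n)^{c^2-1+\epsilon})$ of $\mc P_n$, in place of $q^{-o(n)}$. We do not improve the constant $1$ of \cite{DL} when $q$ is fixed, and the order predicted in \cite{FGH} is not reached.
\end{remark}

\begin{remark}\label{remH}
For fixed $q$, Hossain \cite{Hos} states the constant
\[
c=\frac12\sqrt{\frac{\sqrt q+1}{\sqrt q-1}\ln q}.
\]
This is deduced from \cite[Proposition 3.1]{Hos}, a lower bound for square-free GCD sums with constant $2\sqrt{x\coth x}>2$, where $x=\frac14\ln q$. In the Appendix we prove that the constant for such sums is at most $2$. Hence that proposition cannot hold, and we do not treat the stated value of $c$ as established.
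\end{remark}

\subsection{Essence of the paper}
The usual way to estimate the sum of $L(1/2,\chi_P)\chi_P(r)$ over $P$ is to open the $L$-function and apply the Weil bound to each term. The resulting error is about $q^{3n/4}$. Our new ingredient replaces this by $q^{n/2}$, times a factor that does not depend on $q$.

\begin{proposition}\label{twist}
Let $q$ be odd, let $n\ge3$ and $k\ge1$ be integers, and let $r\in\F_q[t]$ be monic and square-free of degree $N\ge2n$. Then
\[
\Big|\sum_{P\in\mc P_n}L(1/2,\chi_P)^k\chi_P(r)\Big|\le2^{(k+3)n}\binom{N+n}{n}q^{n/2}.
\]
\end{proposition}

In mean square over $r$, such cancellation follows from orthogonality. We show that the sum comes from lisse sheaves on the space of all square-free $r$. The mean square then bounds their weights, and this gives the estimate for every $r$. Reading weights from moments is an idea of Hooley \cite{Hoo}; see also Xu \cite{Xu}. We detect irreducibles by exterior powers, as Sawin does in \cite{Saw}. We bound ranks by passing to characteristic zero, as in \cite{EVW}, and using the cells of Fox and Neuwirth \cite{FN}.

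The resonator is of Bondarenko--Seip type. Only $q^{o(n)}$ of the twists $r$ in its square have degree below $2n$, and the Weil bound is enough for those. The others have degree at most $n\nu$, so Proposition \ref{twist} loses only about $\nu^n=q^{\delta n}$. This permits every $\theta<1/2-\delta$. Dong and Liu count large values through the fourth moment of the resonator, which the Weil bound no longer controls when $\theta>1/4$. We write the resonator as a product of $s$ factors and use the moment of order $2+2/s$ instead.

\section{Preliminaries and Lemmas}

\subsection{Basic facts on $\F_q[t]$}
Let $\mc M$ be the set of monic polynomials and $\mc M_m$ the subset of those of degree $m$. We write $d(f)$ for the degree of $f$, $\omega(f)$ for the number of its distinct irreducible factors, and $|f|=q^{d(f)}$. The letters $P$ and $Q$ denote monic irreducibles. From $\sum_{e\mid m}e|\mc P_e|=q^m$ we get
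\begin{equation}\label{ppt}
q^m-2q^{m/2}\le m|\mc P_m|\le q^m.
\end{equation}
We always assume $n\ge3$, so that $|\mc P_n|\ge q^n/(2n)$. We denote by $\langle F\rangle$ the average of $F(P)$ over $P\in\mc P_n$. Except in the Appendix, no implied constant depends on $q$.

\subsection{Quadratic characters and their $L$-functions}
The following facts can be found in \cite{Ros}. Write $n=2g+1+\lambda$ with $\lambda\in\{0,1\}$. For $P\in\mc P_n$,
\[
\mc L(u,\chi_P):=\sum_{f\in\mc M}\chi_P(f)u^{d(f)}=(1-u)^\lambda\mc L^*(u,\chi_P),
\]
and $L(1/2,\chi_P)=\mc L(q^{-1/2},\chi_P)$. By quadratic reciprocity, $\mc L^*$ is the numerator of the zeta function of the smooth projective curve $y^2=(-1)^nP(t)$, which has genus $g$. It satisfies $\mc L^*(u)=(qu^2)^g\mc L^*(1/(qu))$, and by Weil's theorem
\[
\mc L^*(u,\chi_P)=\prod_{j=1}^{2g}(1-\sqrt q\,z_ju),\qquad|z_j|=1.
\]

The first lemma shows that the approximate functional equation has positive coefficients in even degree too.

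\begin{lemma}[Approximate Functional Equation]\label{afe}
There are numbers $\kappa_0,\dots,\kappa_g\in[2/5,2]$, depending only on $q$ and $n$, such that for all $P\in\mc P_n$,
\[
L(1/2,\chi_P)=\sum_{f\in\mc M,\ d(f)\le g}\kappa_{d(f)}\frac{\chi_P(f)}{\sqrt{|f|}}.
\]
\end{lemma}

\begin{proof}
Let $a_m$ and $a_m^*$ be the coefficients of $\mc L$ and $\mc L^*$. Put $e_k=2$ for $k<g$ and $e_g=1$. The functional equation gives $\mc L^*(q^{-1/2})=\sum_{k\le g}e_ka_k^*q^{-k/2}$. If $\lambda=0$, take $\kappa_m=e_m$. If $\lambda=1$, then $a_k^*=a_0+\dots+a_k$, and the formula holds with
\[
\kappa_m=(1-q^{-1/2})\sum_{k=m}^ge_kq^{-(k-m)/2}\in[1-3^{-1/2},\,2].\qedhere
\]
\end{proof}

\begin{lemma}[Weil bound]\label{weil}
If $f\in\mc M$ is not a square, then $|\langle\chi_P(f)\rangle|\le4d(f)q^{-n/2}$. If $r\in\mc M$ is square-free, then
\[
\langle L(1/2,\chi_P)\chi_P(r)\rangle=\mathfrak m(r)+O\big((n+d(r))q^{-n/4}\big),
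\]
where $\mathfrak m(r)\ge\frac25|r|^{-1/2}$ for $d(r)\le g$, and $\mathfrak m(r)=0$ for $d(r)>g$.
\end{lemma}

\begin{proof}
The $L$-function of the character $\left(\frac f\cdot\right)$ is a polynomial of degree less than $d(f)$, with inverse roots of modulus at most $\sqrt q$. Take the $n$-th coefficient of its logarithm. Proper prime powers contribute at most $2q^{n/2}/n$, so $|\sum_{P\in\mc P_n}\chi_P(f)|\le2d(f)q^{n/2}/n$. This proves the first claim.

For the second, insert Lemma \ref{afe} and let $\mathfrak m(r)$ be the contribution of the $f$ for which $fr$ is a square. Such $f$ are multiples of $r$ and satisfy $\chi_P(fr)=1$. They include $f=r$ if $d(r)\le g$. For the other $f$, use the first claim and $\sum_{d(f)\le g}|f|^{-1/2}\le3q^{n/4}$.
\end{proof}

\begin{lemma}\label{upper}
If $\nu\ge2$, then $|L(1/2,\chi_P)|\le\exp(O(n\ln\nu/\nu))$ for all $P\in\mc P_n$.
\end{lemma}

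\begin{proof}
Put $p_m=\sum_jz_j^m$. Then $|p_m|\le n$, and the Euler product gives $|p_m|\le2q^{m/2}$. Let $\rho=\nu^{-1/\nu}$. For $|z|=1$ we have $|1-z|\le\rho^{-1/2}|1-\rho z|$. Hence
\[
\ln|L(1/2,\chi_P)|\le g\ln\frac1\rho+\sum_{m\ge1}\frac{|p_m|\rho^m}{m}
\le\frac{n\ln\nu}{\nu}+2\sum_{m\le\nu}q^{m/2}+\frac{n\rho^\nu}{\nu(1-\rho)}.
\]
The last two terms are $O(\sqrt n)$ and $O(n/\nu)$.
\end{proof}

\subsection{Square-root cancellation in twisted moments}
All sheaves below are $\overline{\mathbb Q}_2$-sheaves, and we fix an isomorphism $\overline{\mathbb Q}_2\cong\mathbb C$. Besides the trace formula, proper base change and the comparison with singular cohomology, we use two results.

\begin{itemize}
\item[(A)] (Deligne \cite[3.3.1, 3.4.1]{Del}.) Over a finite field, $R^i\pi_!$ takes mixed sheaves of weights $\le w$ to mixed sheaves of weights $\le w+i$. The irreducible constituents of a lisse mixed sheaf are pure, of integer weights.
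\item[(B)] (See \cite[4.7.1]{Katz}.) Let $S$ be smooth and connected over $\mathbb Z[1/2]$, and let $\pi:U\to S$ be the complement of finitely many disjoint sections of $\mathbb P^1_S$. Then $R^i\pi_!$ takes lisse sheaves to lisse sheaves. The tameness needed here is automatic, because the generic point of $S$ has characteristic zero.
\end{itemize}

Let $\Conf_m$ be the scheme over $\mathbb Z[1/2]$ of monic polynomials of degree $m$ with invertible discriminant. Let $\PConf_m\to\Conf_m$ be the finite \'etale cover obtained by ordering the roots. Let $U\subset\Conf_n\times\Conf_N$ be the open set of pairs $(D,r)$ for which $\Res(D,r)=\prod_{D(\alpha)=0}r(\alpha)$ is invertible, and let $\pi:U\to\Conf_N$ be the projection.

\begin{lemma}\label{lisse}
If $\mc G$ is lisse on $U$, then the sheaves $R^i\pi_!\mc G$ are lisse on $\Conf_N$, and
\[
\sum_i\rank R^i\pi_!\mc G\le4^n\binom{N+n}{n}\rank\mc G.
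\]
\end{lemma}

\begin{proof}
We may check that the sheaves are lisse after pulling back to $\PConf_N$. The pullback of $U$ has the finite \'etale cover $\PConf_{N+n}$, and a sheaf is a direct summand of the direct image of its pullback to such a cover. It is therefore enough to treat the map $\PConf_{N+n}\to\PConf_N$. This is a composition of $n$ maps that forget one point, and (B) applies to each of them. The Leray spectral sequence gives the first claim.

Since $\Conf_N$ is connected, we may compute the ranks at a complex point $r$ whose roots lie on the imaginary axis. The fibre is the space of $n$-element subsets of $\mathbb C$ that avoid these roots. Group the points of a subset into columns according to their real parts, and record three data:
\begin{itemize}
\item the ordered list of the sizes of the columns to the left of the axis;
\item the same list for the columns to the right of the axis;
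\item the number of points in each of the $N+1$ intervals into which the roots of $r$ cut the axis.
\end{itemize}
The subsets with given data form an open cell, whose dimension is $n$ plus the number of columns off the axis. Its boundary lies in cells of lower dimension, since there two columns merge or a column reaches the axis. The number of cells is at most
\[
\binom{N+n}{n}\sum_{n_1+n_2\le n}2^{n_1+n_2}\le(n+1)2^{n+1}\binom{N+n}{n}\le4^n\binom{N+n}{n}.
\]
On each cell the local system $\mc G$ is constant, so its compactly supported cohomology has total dimension $\rank\mc G$. The long exact sequences of the filtration by dimension give the bound.
\end{proof}

We write $t_{\mc F}$ for the Frobenius trace function of a sheaf $\mc F$.

\begin{lemma}\label{weights}
Let $S/\F_q$ be smooth and geometrically connected of dimension $N$. Let $\mc F_1,\dots,\mc F_l$ be pairwise non-isomorphic irreducible lisse sheaves on $S$, pure of integer weights $w_1,\dots,w_l$. Let $T=\sum_ie_it_{\mc F_i}$, where the $e_i$ are non-zero integers. Suppose that, for some integer $w$ and some constant $C$,
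\[
\sum_{x\in S(\F_{q^d})}|T(x)|^2\le Cq^{d(N+w)}\qquad\text{for all }d\ge1.
\]
Then $w_i\le w$ for all $i$.
\end{lemma}

\begin{proof}
In this proof $d\to\infty$ while all other data are fixed. Suppose that $w^*=\max w_i>w$. Let $I=\{i:w_i=w^*\}$ and $T^*=\sum_{i\in I}e_it_{\mc F_i}$. The other sheaves have smaller weight, so the hypothesis and the triangle inequality give
\[
A_d:=q^{-d(N+w^*)}\sum_{x\in S(\F_{q^d})}|T^*(x)|^2\longrightarrow0.
\]
For $i,j\in I$, purity gives $t_{\mc F_i}\overline{t_{\mc F_j}}=q^{dw^*}t_{\mc F_i\otimes\mc F_j^\vee}$ on $S(\F_{q^d})$. Let $E_{ij}$ be the space of coinvariants of $\mc F_i\otimes\mc F_j^\vee$ under the geometric fundamental group, so that $H_c^{2N}=E_{ij}(-N)$. By the trace formula and (A),
\[
A_d=\sum_{i,j\in I}e_ie_j\tr(\Fr^d\mid E_{ij})+o(1).
\]
The eigenvalues of $\Fr$ on $E_{ij}$ have modulus $1$. In characteristic zero a tensor product of irreducible representations is semisimple, so $\Fr$ acts semisimply on $E_{ij}$. By Schur's lemma, the eigenvalue $1$ then occurs once if $i=j$ and does not occur otherwise. Hence the Ces\`aro means of $A_d$ tend to $\sum_{i\in I}e_i^2>0$, a contradiction.
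\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
We use three lisse sheaves on $U$.
\begin{itemize}
\item $\mc E$ is the permutation representation on the roots of $D$, modulo the trivial representation. It has rank $n-1$ and weight $0$.
\item $\mc K$ is the rank one sheaf attached to a square root of $\Res(D,r)$. It has weight $0$.
\item $\mc V$ is the sum of $k$ copies of $H^1$ of the smooth projective curve $y^2=(-1)^nD(t)$. It has rank $2gk$ and weight $1$.
\end{itemize}
At a point $(D,r)$ over a finite field, $\sum_a(-1)^at_{\wedge^a\mc E}=\det(1-\Fr\mid\mc E)$. This equals $n$ if $D$ is irreducible and $0$ otherwise. If $D=P$ is irreducible, then $t_{\mc K}=\chi_P(r)$.

Fix $0\le m\le2gk$. For $r\in\Conf_N(\F_{q^d})$ put
\[
T_m(r)=n\sum_P\chi_P(r)\,t_{\wedge^m\mc V}(P),
\]
where $P$ runs over the monic irreducibles of degree $n$ in $\F_{q^d}[t]$. By the trace formula, $T_m$ is the trace function of the virtual sheaf
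\[
\sum_{a,i}(-1)^{a+i}\big[R^i\pi_!(\wedge^a\mc E\otimes\mc K\otimes\wedge^m\mc V)\big].
\]
Restrict it to $\Conf_N$ over $\F_q$, pass to irreducible constituents and collect isomorphic ones. By Lemma \ref{lisse} and (A), we obtain $T_m=\sum_ie_it_{\mc F_i}$ with $e_i$ and $\mc F_i$ as in Lemma \ref{weights}, and
\begin{equation}\label{rank}
\sum_i|e_i|\rank\mc F_i\le8^n\binom{2gk}{m}\binom{N+n}{n}.
\end{equation}

Since $N\ge2n$, the monic polynomials of degree $N$ over $\F_{q^d}$ are equidistributed modulo $PP'$ for any two irreducibles $P\ne P'$ of degree $n$. So $\chi_P$ and $\chi_{P'}$ are orthogonal on them. Extending the sum to all monic $r$ of degree $N$, we find
\[
\sum_{r\in\Conf_N(\F_{q^d})}|T_m(r)|^2\le n^2q^{dN}\sum_P|t_{\wedge^m\mc V}(P)|^2\le n^2\binom{2gk}{m}^2q^{d(N+n+m)}.
\]
By Lemma \ref{weights}, every $\mc F_i$ has weight at most $n+m$. Thus \eqref{rank} gives, for every $r\in\Conf_N(\F_q)$,
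\[
|T_m(r)|\le8^n\binom{2gk}{m}\binom{N+n}{n}q^{(n+m)/2}.
\]
Finally $\mc L^*(u,\chi_P)^k=\sum_m(-u)^mt_{\wedge^m\mc V}(P)$, so
\[
\sum_{P\in\mc P_n}L(1/2,\chi_P)^k\chi_P(r)=\frac{(1-q^{-1/2})^{\lambda k}}{n}\sum_{m=0}^{2gk}(-1)^mq^{-m/2}T_m(r).
\]
As $\sum_m\binom{2gk}{m}\le2^{kn}$, the proposition follows.
\end{proof}

\subsection{The resonator over function fields}
Fix $\gamma\in(0,1]$ and an integer $s\ge2$. From here to the end of Section \ref{proof}, we let $\nu\to\infty$. All estimates are uniform in $q$, but may depend on $\gamma$ and $s$. Note that $\nu\le\ln n$, and so $\nu V=o(n)$.

\subsubsection*{Construction of $\mc R$}
Put
\[
\theta=\max\Big\{\frac14,\ \frac12-\gamma\delta\Big\},\quad m_0=\lceil\nu\rceil,\quad J_1=2\nu^{1-\gamma}\ln\nu,\quad J_2=\frac{\nu}{\ln\nu},
\]
\[
H=\sum_{J_1\le j\le J_2}\frac1j\sim\gamma\ln\nu,\qquad Y=\frac{\theta n}{s+2},\qquad B=\sqrt{\frac{s}{s+3}\cdot\frac{\theta nm_0}{H}}.
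\]
For an irreducible $Q$ let $w(Q)=d(Q)-m_0$. Let $\mathbb P$ be the set of $Q$ with $J_1\le w(Q)\le J_2$. These have degree $(1+o(1))\nu<n$. For $1\le i\le s$, let $\mathbb P_i$ be the set of $Q\in\mathbb P$ with $w(Q)\equiv i\pmod s$. For a square-free product $h$ of members of $\mathbb P$, define
\[
w(h)=\sum_{Q\mid h}w(Q),\qquad\psi(h)=\prod_{Q\mid h}\frac{B}{w(Q)\sqrt{|Q|}}.
\]
Let $\mc R_i$ be the set of square-free products $h$ of members of $\mathbb P_i$ with $w(h)\le Y$, including $h=1$. Let $\mc R=\{h_1\cdots h_s:h_i\in\mc R_i\}$. The resonator is
\[
R(\chi_P)=\sum_{h\in\mc R}\psi(h)\chi_P(h)=\prod_{i=1}^sR_i(\chi_P),\qquad R_i(\chi_P)=\sum_{h\in\mc R_i}\psi(h)\chi_P(h).
\]

Since $q^{m_0}\ge n$ and $J_1\ge2\ln\nu$, we have $\psi(Q)^2\le m_0q^{-J_1}=o(1)$ for $Q\in\mathbb P$. From \eqref{ppt},
\begin{align}
\sum_{Q\in\mathbb P}\frac{\psi(Q)}{\sqrt{|Q|}}&\sim\frac{BH}{m_0}\sim\sqrt{\frac{s\gamma\theta}{s+3}}\;V,\label{gain}\\
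\sum_{Q\in\mathbb P_i}w(Q)\psi(Q)^2&\sim\frac{B^2H}{sm_0}=\frac{\theta n}{s+3}.\label{cost}
\end{align}
Every $h\in\mc R$ satisfies $w(h)\le n$ and $\omega(h)\le n/J_1$. Therefore
\begin{equation}\label{deg}
d(h)=m_0\,\omega(h)+w(h)=o(n\nu^\gamma).
\end{equation}

\begin{lemma}\label{l1}
For each $i$ we have $\sum_{h\in\mc R_i}\psi(h)\le q^{Y/2+o(n)}$.
\end{lemma}

\begin{proof}
On $\mc R_i$ we have $w(h)+\omega(h)\le Y+n/J_1$. By Rankin's trick the sum is at most
\[
q^{(Y+n/J_1)/2}\exp\Big(\sum_{Q\in\mathbb P}\psi(Q)q^{-(w(Q)+1)/2}\Big).
\]
By \eqref{ppt} and \eqref{gain}, the inner sum is at most $q^{(m_0-1)/2}BH/m_0\ll\sqrt n\,V=o(n)$.
\end{proof}

\begin{lemma}\label{few}
The number of square-free products $r$ of members of $\mathbb P$ with $d(r)<2n$ is $q^{o(n)}$.
\end{lemma}

\begin{proof}
Such $r$ have $\omega(r)\le2n/\nu$, and $|\mathbb P|\le nq^{J_2+1}$. With $z=(\nu q^{J_2+1})^{-1}$, their number is at most
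\[
z^{-2n/\nu}(1+z)^{|\mathbb P|}\le(\nu q^{J_2+1})^{2n/\nu}e^{n/\nu}=q^{o(n)}.\qedhere
\]
\end{proof}

For square-free $r\in\mc M$ put
\[
b(r)=\sum_{\substack{h,h'\in\mc R\\ hh'/(h,h')^2=r}}\psi(h)\psi(h'),\qquad Z=b(1)=\sum_{h\in\mc R}\psi(h)^2\ge1.
\]
Then $R(\chi_P)^2=\sum_rb(r)\chi_P(r)$ for $P\in\mc P_n$. The Cauchy--Schwarz inequality and Lemma \ref{l1} give
\begin{equation}\label{b}
0\le b(r)\le Z,\qquad\sum_rb(r)\le q^{sY+o(n)}.
\end{equation}

\begin{lemma}\label{gcd}
We have
\[
\sum_{d(r)\le g}\frac{b(r)}{\sqrt{|r|}}\ge Z\exp\left(\Big(2\sqrt{\frac{s\gamma\theta}{s+3}}+o(1)\Big)V\right).
\]
\end{lemma}

\begin{proof}
Write $h=ea$ and $h'=ea'$ with $e=(h,h')$. The left side is the sum of
\[
\psi(e)^2\psi(aa')|aa'|^{-1/2}
\]
over pairwise coprime $e,a,a'$ with $ea,ea'\in\mc R$ and $d(aa')\le g$. If these conditions are relaxed to $eaa'$ being a square-free product of members of $\mathbb P$, the sum becomes
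\[
\Pi=\prod_{Q\in\mathbb P}\Big(1+\psi(Q)^2+\frac{2\psi(Q)}{\sqrt{|Q|}}\Big).
\]
Since $Z\le\prod_Q(1+\psi(Q)^2)$ and $\psi(Q)=o(1)$, estimate \eqref{gain} shows that $\Pi$ satisfies the claimed bound. It remains to show that the conditions retain a part $\gg\Pi$.

Dividing by $\Pi$ gives a probability measure on triples under which the irreducibles behave independently. Each $Q$ divides $e$ with probability at most $\psi(Q)^2$, and divides $aa'$ with probability at most $2\psi(Q)|Q|^{-1/2}$. Let $W_i$ be the sum of $w(Q)$ over the $Q\in\mathbb P_i$ that divide $eaa'$. By \eqref{gain} and \eqref{cost},
\[
\mathbb E\,W_i\le(1+o(1))\frac{\theta n}{s+3}+O(\nu V)=\Big(\frac{s+2}{s+3}+o(1)\Big)Y,
\]
and $\mathbb E\,d(aa')\ll\nu V=o(n)$. By Markov's inequality and independence, all the $W_i$ are at most $Y$ with probability at least $(s+4)^{-s}$. In that case $ea,ea'\in\mc R$. Also $d(aa')>g$ has probability $o(1)$. This proves the lemma.
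\end{proof}

\begin{lemma}\label{moments}
We have $\langle R^2\rangle=Z+o(1)$ and $\langle|R|^{2+2/s}\rangle\ll\exp(7n/J_1)$.
\end{lemma}

\begin{proof}
Expand $\langle R^2\rangle$ and $\langle R^2R_i^2\rangle$. By Lemma \ref{weil}, \eqref{deg} and Lemma \ref{l1}, the non-square terms contribute in both cases
\[
\ll n\nu\,q^{-n/2}q^{(s+1)Y+o(n)}=o(1),
\]
because $(s+1)Y\le\frac{s+1}{s+2}\cdot\frac n2$. The square terms of $\langle R^2\rangle$ sum to $Z$. Those of $\langle R^2R_i^2\rangle$ are non-negative. Dropping the conditions $w(h)\le Y$ bounds their sum by
\[
\prod_{Q\in\mathbb P}\big(1+6\psi(Q)^2+\psi(Q)^4\big)\le\exp(7n/J_1),
\]
where we used \eqref{cost} and $w(Q)\ge J_1$. Finally $|R|^{2/s}\le\frac1s\sum_iR_i^2$, by the inequality between arithmetic and geometric means.
\end{proof}

\section{Proof of the Theorems}\label{proof}
It is enough to prove Theorem \ref{count}. Define
\[
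\mc S_1=\langle R(\chi_P)^2\rangle\qquad\text{and}\qquad\mc S_2=\langle L(1/2,\chi_P)R(\chi_P)^2\rangle.
\]
With $\mathfrak m(r)$ as in Lemma \ref{weil}, put $\Delta(r)=\langle L(1/2,\chi_P)\chi_P(r)\rangle-\mathfrak m(r)$. Then
\begin{equation}\label{S2}
\mc S_2\ge\frac25\sum_{d(r)\le g}\frac{b(r)}{\sqrt{|r|}}-\sum_rb(r)|\Delta(r)|.
\end{equation}
We claim that the last sum is $o(Z)$. By \eqref{deg}, every $r$ with $b(r)\ne0$ satisfies $d(r)+n\le n\nu^\gamma$. Note also that
\begin{equation}\label{room}
sY-\theta n=-\frac{2\theta n}{s+2}\le-\frac{n}{2(s+2)}.
\end{equation}

Suppose first that $\theta=1/4$. Lemma \ref{weil} gives $|\Delta(r)|\le q^{-\theta n+o(n)}$ for all these $r$. The claim follows from \eqref{b} and \eqref{room}.

Now suppose that $\theta=1/2-\gamma\delta>1/4$. Then $q>\nu^{4\gamma}$, so $q\to\infty$. For the terms with $d(r)<2n$, Lemma \ref{weil}, Lemma \ref{few} and the bound $b(r)\le Z$ give
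\[
\sum_{d(r)<2n}b(r)|\Delta(r)|\le Zq^{-n/4+o(n)}=o(Z).
\]
For the terms with $N=d(r)\ge2n$ we have $\mathfrak m(r)=0$ and
\[
\binom{N+n}{n}\le\Big(\frac{e(N+n)}{n}\Big)^n\le(e\nu^\gamma)^n=e^nq^{\gamma\delta n}.
\]
So Proposition \ref{twist} with $k=1$ yields
\[
|\Delta(r)|\le2n(16e)^nq^{\gamma\delta n-n/2}=q^{-\theta n+o(n)}.
\]
By \eqref{b} and \eqref{room}, these terms contribute $o(1)$. This proves the claim.

By \eqref{S2}, Lemma \ref{gcd} and Lemma \ref{moments}, we have $\mc S_2\ge2$ for large $\nu$, and
\[
M:=\frac{\mc S_2}{2\mc S_1}\ge\exp\left(\Big(2\sqrt{\frac{s\gamma\theta}{s+3}}+o(1)\Big)V\right).
\]
Here $2\sqrt{\gamma\theta}=\sqrt{\gamma\max\{1,2-4\gamma\delta\}}\le\sqrt2$. Choose $s$ large in terms of $\epsilon$. Then, for large $\nu$, $M$ exceeds the threshold in Theorem \ref{count}.

Let $\alpha$ be the proportion of $P\in\mc P_n$ with $L(1/2,\chi_P)\ge M$. The other $P$ contribute at most $M\mc S_1=\mc S_2/2$ to $\mc S_2$. Hence, by H\"older's inequality,
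\[
1\le\frac{\mc S_2}{2}\le\max_{P\in\mc P_n}|L(1/2,\chi_P)|\cdot\langle|R|^{2+2/s}\rangle^{s/(s+1)}\,\alpha^{1/(s+1)}.
\]
Lemma \ref{upper} and Lemma \ref{moments} now give
\[
\ln\frac1\alpha\ll\frac{n\ln\nu}{\nu}+\frac n{J_1}\ll\frac{n\nu^{\gamma-1}}{\ln\nu}.
\]
Thus $\alpha\ge\exp(-n\nu^{\gamma-1})$ for large $\nu$. This proves Theorem \ref{count}, and with it Theorem \ref{main}.\qed

\section*{Appendix. An upper bound for square-free GCD sums}
We prove the bound used in Remark \ref{remH}. Over the integers it is due to de la Bret\`eche and Tenenbaum \cite{BT}. The proof below uses tensorization in the manner of Bonami \cite{Bon}.

\begin{proposition}
Let $q$ be fixed. As $K\to\infty$, every set $\mc A$ of $K$ square-free monic polynomials satisfies
\[
\sum_{a,a'\in\mc A}\sqrt{\frac{|(a,a')|}{|[a,a']|}}\le K\exp\left((2+o(1))\sqrt{\frac{\ln K\ln_3K}{\ln_2K}}\right).
\]
\end{proposition}

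\begin{proof}
Let $\beta=\sqrt{\ln_3K/(\ln K\ln_2K)}$ and $p=2/(1+\beta)$. For $0<\tau<1$, let $T_\tau=\left(\begin{smallmatrix}1&\tau\\ \tau&1\end{smallmatrix}\right)$, and let $C(\tau)$ be the square of the norm of $T_\tau^{1/2}:\ell^p\to\ell^2$. Then $1\le C(\tau)\le1+\tau$. The GCD sum is the quadratic form of $\bigotimes_QT_{|Q|^{-1/2}}$ evaluated at the indicator function of $\mc A$, where $Q$ runs over the irreducibles dividing some member of $\mc A$. Since $1\le p\le2$, Minkowski's inequality shows that $\ell^p\to\ell^2$ norms are submultiplicative under tensor products. So the sum is at most $K^{1+\beta}\prod_QC(|Q|^{-1/2})$.

Let $v=(\sqrt{1-x},\sqrt x)$ with $0<x\le1/2$. Then $v\cdot T_\tau v\le1+2\tau\sqrt x$, and Jensen's inequality gives $\ln\|v\|_p^2\ge\beta x\ln(1/x)$. Hence
\[
\ln C(\tau)\le\sup_{0<x\le1/2}\big(2\tau\sqrt x-\beta x\ln(1/x)\big).
\]
The expression in brackets can be positive only if $\sqrt x<3\tau/\beta$. Completing the square, we get
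\[
\ln C(\tau)\le\frac{\tau^2}{\beta\ln(\beta^2/(9\tau^2))}\qquad(\tau<\beta/3).
\]
Let $m_1$ be the least integer with $q^{m_1}\ge9/\beta^2$, so that $m_1\ln q\sim\ln_2K$. By \eqref{ppt},
\[
\sum_Q\ln C(|Q|^{-1/2})\le\sum_{m\le m_1}\frac{q^{m/2}}m+\frac1{\beta\ln q}\sum_{m>m_1}\frac1{m(m-m_1)}=\frac{\ln m_1+O_q(1)}{\beta m_1\ln q}.
\]
Both this quantity and $\beta\ln K$ are $(1+o(1))\sqrt{\ln K\ln_3K/\ln_2K}$, which proves the proposition.
\end{proof}

\end{document}
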